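\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}

\title{Symmetric differentials and abelian varieties:\\ a short proof without minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mistretta proved that a smooth projective variety of Kodaira dimension zero is birational to an abelian variety if it has a good minimal model and some symmetric power of its cotangent bundle is generically generated. We give a short proof from textbook facts. It does not use the minimal model, and it extends to compact K\"ahler manifolds.
\end{abstract}

\section{Introduction}

We work over $\C$. A vector bundle is \emph{generically generated} if its global sections span its fibre at some point. We write $S^m$ for the $m$-th symmetric power.

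\begin{theorem}\label{main}
Let $X$ be a smooth projective variety with $\kappa(X)=0$. If $S^m\Omega_X$ is generically generated for some $m\ge1$, then $X$ is birational to an abelian variety.
\end{theorem}

\paragraph{Previous results.}
The case $m=1$ is the theorem of Kawamata and Viehweg \cite{KV}, later strengthened by Kawamata \cite{Ka} and by Chen and Hacon \cite{CH}. Mistretta and Urbinati \cite{MU} proved Theorem~\ref{main} for surfaces and for globally generated $S^m\Omega_X$, and asked about the general case.

Mistretta \cite[Theorem 1.1]{M20} proved Theorem~\ref{main} under the additional hypothesis that $X$ has a minimal model $Y$ satisfying abundance. His is the only proof I know of. It computes Chern classes and applies the uniformization theorem of Greb, Kebekus and Peternell \cite{GKP} to write $Y=A/G$, with $A$ an abelian variety. It then treats smooth and singular quotients separately. The singular case uses an extension theorem of Greb, Kebekus and Kov\'acs \cite{GKK} and an explicit resolution of $A/G$. Related results of Campana \cite{Ca} rest on the singular Beauville--Bogomolov decomposition.

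Esposito and Mistretta \cite[\S5.2]{EM} asked for a characterization that avoids the minimal model program, at least in the K\"ahler case. Recent preprints announce general results on abundance and good minimal models; see for example \cite{OAI,HL}. Such results would supply the additional hypothesis of \cite{M20}, but would not shorten its proof. They are not used here.

\paragraph{What is new.}
The contribution is the proof. It gives Mistretta's theorem in every dimension, without the additional hypothesis, and it uses none of the results above.
\begin{itemize}
\item The assumption $\kappa(X)=0$ is used once, to find an open set that trivializes $S^m\Omega_X$ and has only constant regular functions. We work on this open set instead of a minimal model.
\item The uniformization theorem is replaced by a cyclic cover of this open set and a dimension count in $H^1$.
\item The extension theorem, the division into two cases and the study of quotient singularities are replaced by one remark: a holomorphic curve with $c(\lambda t)=c(t)$ for some $\lambda\ne1$ has $c'(0)=0$.
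\end{itemize}
The whole proof, including the case $m=1$, is in Sections 2 and 3. Section 4 records the K\"ahler version, asked for in \cite[\S6.2]{M20} and \cite[\S5.2]{EM}.

Several ideas have earlier sources. The cyclic cover is an open-set version of \cite[Theorem 3.2]{M19}, which concerns compact manifolds. That the covering group acts by scalars, and that its fixed points are the obstruction, comes from \cite{MU,M20}. Lemma~\ref{forms} is a reformulation of the Kawamata--Viehweg theorem. Counting holomorphic forms and applying adjunction to the ramification divisor goes back to Ueno and to \cite{KV}. We combine this with the classical argument on differentials of the second kind, so that no structure theory of subvarieties of abelian varieties and no generic vanishing is needed.

\paragraph{Standard facts used.}
We use resolution of singularities, Serre duality, GAGA and the following facts. Here $Z$ is a smooth projective variety.
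\begin{enumerate}
\item[(F1)] The map $H^1(Z,\C)\to H^1(Z,\cO_Z)$ is onto, and $h^k(\cO_Z)=h^0(\Omega_Z^k)$ (Hodge theory).
\item[(F2)] The Albanese map $Z\to A$ induces an isomorphism on holomorphic $1$-forms and a surjection on $\pi_1$. Every rational map from $Z$ to an abelian variety is a morphism.
\item[(F3)] If $B$ is a proper closed analytic subset of a connected complex manifold $M$, then $\pi_1(M\setminus B)\to\pi_1(M)$ is onto. It is bijective if $B$ has codimension at least $2$.
\item[(F4)] The quotient of $\GL_N$ by a closed reductive subgroup is an affine variety \cite[Chapter 1, \S2]{GIT}.
\end{enumerate}
We write $\cO(V)$ for the ring of regular algebraic functions on a variety $V$. Dimension zero is trivial, so $n\ge1$ throughout.

\section{One-forms}

\begin{lemma}\label{forms}
Let $Z$ be a smooth projective variety of dimension $n$, and let $V\subset Z$ be a Zariski open set with $\cO(V)=\C$. Suppose that $\omega_1,\dots,\omega_n\in H^0(Z,\Omega_Z)$ are linearly independent at every point of $V$. Then they form a basis of $H^0(Z,\Omega_Z)$, and the Albanese map $a\colon Z\to A$ is birational.
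\end{lemma}

\begin{proof}
The wedge products of the $\omega_i$ form a frame of $\Omega^k_V$, and $\cO(V)=\C$. Therefore:
\begin{itemize}
\item[$(*)$] Every regular $k$-form on $V$ is a constant linear combination of these wedge products. In particular, it is holomorphic on $Z$.
\end{itemize}
So the $\omega_i$ are a basis, $h^0(\Omega^k_Z)=\binom nk$, and $\dim A=n$. Let $R$ be the zero divisor of $\omega_1\wedge\dots\wedge\omega_n$. Then $R$ is disjoint from $V$, we have $K_Z\cong\cO_Z(R)$, and $a$ is \'etale outside $R$.

We show that $a$ contracts every irreducible component $D$ of $R$. Consider the natural maps
\[
H^1(\cO_Z)\xrightarrow{\ \alpha\ }H^1(\cO_Z(R))\xrightarrow{\ \beta\ }H^1(\cO_Z(R+D)).
\]
Their composite is injective. Indeed, by (F1) a class in its kernel is represented, in the analytic topology, by a \v Cech cocycle $(c_{ij})$ of locally constant functions. After refining the cover we have $c_{ij}=f_i-f_j$, where the $f_i$ are meromorphic with poles only along $R$. The $df_i$ glue to a meromorphic, hence rational, $1$-form with no pole on $V$. By $(*)$ this form is holomorphic on $Z$. So the $f_i$ have no poles, and the class is zero.

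By (F1) and Serre duality,
\[
h^1(\cO_Z)=n,\qquad h^1(\cO_Z(R))=h^{n-1}(\cO_Z)=\tbinom n{n-1}=n.
\]
Hence $\alpha$ is bijective, and so $\beta$ is injective. In the exact sequence
\[
H^0(K_Z)\to H^0(K_Z(D))\to H^0(K_Z(D)|_D)\to H^1(K_Z)\xrightarrow{\ \beta\ }H^1(K_Z(D))
\]
the first map is onto by $(*)$. Thus $H^0(K_Z(D)|_D)=0$.

Let $\eta$ be a holomorphic $(n-1)$-form on $Z$. As $h$ runs over local equations of $D$, the forms $\frac{dh}{h}\wedge\eta$ differ by holomorphic forms, so they define a section of $K_Z(D)|_D$. This section is zero. That is, $dh\wedge\eta$ vanishes along $D$, so $\eta$ restricts to zero on the smooth locus of $D$. Applying this to the pull-backs of all constant $(n-1)$-forms on $A$, we see that $a|_D$ has rank less than $n-1$ at every smooth point. Hence $\dim a(D)\le n-2$. (For $n=1$ this says that $R=0$.)

Put $A^\circ=A\setminus a(R)$ and $Z^\circ=a^{-1}(A^\circ)$. The map $Z^\circ\to A^\circ$ is proper and \'etale, so it is a covering, and $Z^\circ$ is connected. By (F2) and (F3), the composite
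\[
\pi_1(Z^\circ)\to\pi_1(Z)\to\pi_1(A)=\pi_1(A^\circ)
\]
is onto. So the covering has degree one.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $n=\dim X$ and $W=S^m\C^n$.

\paragraph{Step 1. An open set with only constant functions.}
Choose global sections of $S^m\Omega_X$ that form a basis at one point. They give a map
\[
\tau\colon W\otimes\cO_X\to S^m\Omega_X
\]
whose determinant $\delta$ is a nonzero section of a positive power of $K_X$. Let $U=\{\delta\ne0\}$. If $f\in\cO(U)$ and $k$ is large, then $f\delta^k$ and $\delta^k$ are global sections of the same positive power of $K_X$. They are proportional because $\kappa(X)=0$. Thus $\cO(U)=\C$.

\paragraph{Step 2. An $m$-th root of $\tau$.}
Let $H$ be the image of the homomorphism $S^m\colon\GL_n\to\GL(W)$. Its kernel is the group $\mu_m$ of scalar $m$-th roots of unity: if $(gv)^m=v^m$ for all $v$, then $g$ preserves every line and so is scalar. Hence $H\cong\GL_n/\mu_m$ is a closed reductive subgroup.

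For $x\in U$, choose an isomorphism $\phi\colon\C^n\to T_x^*X$. The coset $(\tau_x^{-1}\circ S^m\phi)H$ does not depend on $\phi$. Using local frames of $\Omega_X$, we see that it defines a morphism
\[
U\to\GL(W)/H.
\]
The target is affine by (F4), and $\cO(U)=\C$, so this morphism is constant. After composing $\tau$ with a fixed element of $\GL(W)$, we may assume that its value is the coset $H$. Then
\[
P=\{(x,\phi): x\in U,\ S^m\phi=\tau_x\}
\]
is, locally over $U$, a pull-back of $\GL_n\to H$. So $P\to U$ is a finite \'etale Galois cover with group $\mu_m$, where $\lambda$ acts by $g_\lambda(x,\phi)=(x,\lambda\phi)$.

Let $V$ be a connected component of $P$, let $G\subset\mu_m$ be its stabilizer, and let $p\colon V\to U=V/G$ be the projection. Let $e_1,\dots,e_n$ be the standard basis of $\C^n$. Define $\omega_i$ to be the $1$-form on $V$ with value $p^*(\phi(e_i))$ at $(x,\phi)$, and put $\sigma_i=\tau(e_i^m)\in H^0(X,S^m\Omega_X)$. The $\omega_i$ form a frame of $\Omega_V$, and
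\begin{equation}\label{root}
\omega_i^m=p^*\sigma_i,\qquad g_\lambda^*\omega_i=\lambda\omega_i\quad(\lambda\in G).
\end{equation}

\paragraph{Step 3. The cover is birational to an abelian variety.}
Every $f\in\cO(V)$ is a root of $\prod_{\lambda\in G}(T-g_\lambda^*f)$, whose coefficients lie in $\cO(U)=\C$. Hence $\cO(V)=\C$.

Choose a smooth projective compactification $Z$ of $V$ such that $p$ extends to a morphism $Z\to X$. In local coordinates on $Z$, write $\omega_i=\sum_j u_j\,dy_j$ with $u_j$ meromorphic. By \eqref{root}, $u_j^m$ is the coefficient of $(dy_j)^m$ in $p^*\sigma_i$, which is holomorphic. So $u_j$ has no poles, and the $\omega_i$ are holomorphic on $Z$.

By Lemma~\ref{forms}, the Albanese map $a\colon Z\to A=\C^n/\Lambda$ is birational, and we can choose linear coordinates on $\C^n$ with $a^*dz_i=\omega_i$.

\paragraph{Step 4. The cover is trivial.}
Suppose that $G$ contains some $\lambda\ne1$. Put $q=p\circ a^{-1}\colon A\dashrightarrow X$ and $g=a\circ g_\lambda\circ a^{-1}$. By (F2), $g$ is a morphism $A\to A$. We have
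\[
q\circ g=q,\qquad q^*\sigma_1=(dz_1)^m,\qquad g^*dz_i=\lambda\,dz_i.
\]
By the last equation, $g$ lifts to a map $z\mapsto\lambda z+b$ of $\C^n$. Moving the origin to $b/(1-\lambda)$, we may assume that $b=0$.

Choose $v\in\C^n$ with $v_1\ne0$ whose image in $A$ lies in the domain of $q$. Then
\[
c(t)=q(tv\bmod\Lambda)
\]
is a meromorphic map from $\C$ to the projective variety $X$, so it extends holomorphically to all of $\C$. The identities
\[
c(\lambda t)=c(t),\qquad c^*\sigma_1=v_1^m\,(dt)^m
\]
hold outside a discrete set, hence everywhere. The first gives $c'(0)=0$. Since $\sigma_1$ is holomorphic on all of $X$, it follows that $c^*\sigma_1$ vanishes at $t=0$. This contradicts the second identity.

Thus $G$ is trivial, $V\cong U$, and $X$ is birational to $A$. \qed

\section{The K\"ahler case}

This section is not needed for Theorem~\ref{main}.

\begin{theorem}
Let $X$ be a connected compact K\"ahler manifold with $\kappa(X)=0$. If $S^m\Omega_X$ is generically generated for some $m\ge1$, then $X$ is bimeromorphic to a complex torus.
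\end{theorem}

\begin{proof}
Use the analytic Zariski topology. Call a function or form on an open set \emph{regular} if it is holomorphic there and meromorphic on the ambient compact manifold. Facts (F1) and (F2) hold for compact K\"ahler manifolds, complex tori and meromorphic maps. So the proof of Lemma~\ref{forms} applies to a compact K\"ahler manifold $Z$ and shows that $a$ is bimeromorphic. Step 1 is unchanged. Each of the other steps needs one comment.

In Step 2, a regular function $F$ on $\GL(W)/H$ is an $H$-invariant polynomial in the matrix entries and $\det^{-1}$. If $\phi$ is a holomorphic frame of $\Omega_X$ near any point of $X$, then $F(\tau^{-1}\circ S^m\phi)$ is meromorphic there. So $F$ pulls back to a regular function on $U$, and $U\to\GL(W)/H$ is again constant.

In Step 3, the Grauert--Remmert extension theorem extends the finite covering $V\to U$, with its $G$-action, to a finite map $\overline V\to X$ with $\overline V$ normal and $\overline V/G=X$. Let $Z\to\overline V$ be a projective resolution that is an isomorphism over $V$. The manifold $Z$ is projective over the compact K\"ahler manifold $X$, so it is K\"ahler. Meromorphic functions on $Z$ descend to $\overline V$, and the $G$-invariant ones descend to $X$. So the arguments of Step 3 apply.

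In Step 4, the curve $t\mapsto tv\bmod\Lambda$ meets the open set over which $a$ is an isomorphism, provided $v$ is general. The component of $\C\times_AZ$ that dominates $\C$, with its reduced structure, is then proper and bimeromorphic over the smooth curve $\C$, hence isomorphic to it. So the curve lifts holomorphically to $Z$. Composing the lift with $p$ gives the holomorphic map $c\colon\C\to X$, and the rest of Step 4 is unchanged.
\end{proof}

\end{document}
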